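\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{openprob}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathsf{A}}
\newcommand{\OB}{\mathsf{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}

\title{A Short Proof of the Tight Adaptivity Bounds\\ for the Meyerson Sketch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Meyerson sketch solves online facility location by turning each arriving
point into a center with probability proportional to its distance from the
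current centers. Cohen, Gribelyuk, Manurangsi and Stemmer compared a run on an
adaptively generated stream with a fresh run on the same stream. They proved
that the worst-case ratio of expected costs, in either direction, is
$\Theta(\log\Delta/\log\log\Delta)$, where $\Delta$ is the aspect ratio.
We give a simpler, self-contained proof of both the upper and the lower bound.
For the upper bound we attach a number in $[0,1]$ to each opening, and observe
that these numbers have a small expected sum and a telescoping product. This
gives the bounds in expectation and with high probability, with no loss in
generality or in the leading factor. For the lower bound we replace the
three-phase inflation attack by a single loop. Both attacks then use the same
$R+2$ points on the line, where $\Delta=R^R$, and rest on one elementary
estimate.
\end{abstract}

\section{Introduction}

An algorithm for \emph{online facility location} receives a stream of points
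from a metric space $(\M,d)$. It serves each point on arrival, either by opening
a center there at price $f$, or by routing it to the nearest open center at a
cost equal to their distance. With $K$ centers and total routing cost $Q$, it
pays $C=fK+Q$.

\subsection{The Meyerson Sketch}

Meyerson's algorithm~\cite{Mey01} stores only its center set $S$, and opens an
arriving point $x$ with probability $\min\{1,d(x,S)/f\}$. On a fixed stream of
length $n$, Meyerson proved a competitive ratio of $O(\log n)$.
Fotakis~\cite{Fot08} showed that the ratio is $\Theta(\log n/\log\log n)$ and
that this is optimal among online algorithms. Under random arrival order the
ratio is constant~\cite{Mey01,KNR23}. The sketch is also a standard component
of streaming clustering algorithms~\cite{COP03}.

\subsection{The Sketch under Adaptive Inputs}

These analyses assume that the stream does not depend on the algorithm's coins,
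which may fail once the centers are published. Such feedback has been studied
for online algorithms~\cite{BBKTW94} and for streaming
algorithms~\cite{BJWY22,BHMSSZ21}. For the Meyerson sketch, Cohen, Gribelyuk,
Manurangsi and Stemmer~\cite{CGMS26} measure its effect as follows. A
\emph{generator} builds the stream while watching an \emph{adaptive run} $\A$.
The same stream is given to an \emph{oblivious replay} $\OB$, which has its own
coins. The generator \emph{inflates} the cost if $\A$ pays more than $\OB$ in
expectation, and \emph{deflates} it if $\A$ pays less.

\subsection{Overview of the Results}

We reprove the main result of~\cite{CGMS26}, which consists of the two theorems
below. Here $\Delta$ is the aspect ratio of the stream, and $\Lambda\le\Delta$
is the aspect ratio with the largest distance capped at $f$.

\begin{theorem}[Robustness~\cite{CGMS26}; informal; see
Theorems~\ref{thm:upper} and~\ref{thm:whp}]\label{thm:introupper}
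There is a factor $\rho=O(\log\Lambda/\log\log\Lambda)$ for which the following
holds in any semi-metric space, even if the generator watches both runs. At
every stopping time $\tau$,
\[
\E[K^\A_\tau]\le\rho\,\E[K^\OB_\tau]
\qquad\text{and}\qquad
\E[C^\A_\tau]\le\rho\,\E[C^\OB_\tau].
\]
For $\delta\in(0,\frac12]$, with probability at least $1-\delta$, all times $t$
satisfy
\[
K^\A_t\le\rho\bigl(K^\OB_t+\ln\tfrac1\delta\bigr)
\qquad\text{and}\qquad
C^\A_t\le\rho\bigl(C^\OB_t+f\ln\tfrac1\delta\bigr).
\]
The same bounds hold simultaneously with $\A$ and $\OB$ exchanged.
\end{theorem}

\begin{theorem}[Tightness~\cite{CGMS26}; informal; see
Theorems~\ref{thm:inflate} and~\ref{thm:deflate}]\label{thm:introlower}
On the real line, a deterministic generator that watches only $\A$ can inflate
the expectations of $K$, $Q$ and $C$, all at once, by a factor
$\Omega(\log\Delta/\log\log\Delta)$. Another such generator deflates all three
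by a factor of the same order.
\end{theorem}

The only outside result we use is Ville's inequality, and it is needed only for
the high-probability bounds.

\subsection{Technical Overview}

As in every analysis since~\cite{Mey01}, expected routing cost is dominated by
expected opening cost. On streams of diameter at most $f/2$ the converse also
holds, up to a factor of two and the first center. So for the upper bounds and
the attacks alike, it is enough to count centers.

\paragraph{Upper bounds (Theorem~\ref{thm:introupper}):}
The proof in~\cite{CGMS26} classifies steps as cheap or dear according to a
threshold, treats the two classes by different arguments, and optimizes the
threshold. We keep its idea of applying the triangle inequality through the
replay center $w$ nearest to the new point, but we need no threshold. When $\A$
opens a center, the distance from $w$ to the centers of $\A$ is multiplied by
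some $\sigma\in[0,1]$, which we call the \emph{contraction}.
\begin{itemize}
\item \textbf{The sum is small.} The contraction times the opening probability
of $\A$ is at most twice the opening probability of $\OB$ (in a metric). So the
contractions sum to at most $2K^\OB$ in expectation.
\item \textbf{The product is large.} The contractions at a fixed $w$ telescope.
So the product of all nonzero contractions is at least $\Lambda^{-K^\OB}$.
\end{itemize}
If there are $\rho$ contractions per replay center, the AM--GM inequality
suggests $\Lambda^{-1/\rho}\le2/\rho$, that is, $(\rho/2)^\rho\le\Lambda$. We
use the tangent-line form of AM--GM. It gives one linear inequality, valid on
every path, from which all the bounds follow.

\paragraph{Inflation attack (Theorem~\ref{thm:introlower}):}
As in~\cite{CGMS26}, we present a geometric ladder of $R$ points converging to a
target, with geometrically growing multiplicities. Sequences of this kind go
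back to the lower bounds of~\cite{Mey01,Fot08}. A run that holds the target
opens $O(1)$ of these points in expectation, and a run that lacks it opens
$\Omega(R)$.

The difficulty is to give the target to the unseen replay and not to $\A$.
In~\cite{CGMS26} this is done before the descent, with failure probability
$O(1/R)$. It takes a selection phase over $\Theta(R\log R)$ candidates, each
with its own ladder, and then a certification phase. We omit both phases and
offer one fixed target repeatedly \emph{during} the descent.
\begin{itemize}
\item \textbf{Probe when it is safe.} When $\A$ has just opened a rung of the
ladder, it is close to the target. We can then present the target many times
with only a $1/R$ chance that $\A$ opens it.
\item \textbf{The replay soon takes the target.} If the replay missed that rung,
it is $R$ times farther away, and it opens the target with constant probability.
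Every rung that the replay opens sets up such an opportunity in the next round.
So it opens $O(1)$ rungs in expectation before it holds the target.
\end{itemize}

\paragraph{Deflation attack (Theorem~\ref{thm:introlower}):}
Here the generator is that of~\cite{CGMS26}, placed on our ladder. Its analysis
takes a few lines, since it reuses the estimate from the inflation attack.

\paragraph{Roadmap.}
Section~\ref{sec:model} sets up the model, and Section~\ref{sec:prelims}
contains the probabilistic tool. Section~\ref{sec:upper} proves the upper
bounds. Sections~\ref{sec:inflate} and~\ref{sec:deflate} give the attacks, and
Section~\ref{sec:discussion} concludes.

\section{The Model}\label{sec:model}

We use the model of~\cite{CGMS26}.

\begin{definition}[Semi-metric]
A \emph{semi-metric} with parameter $\alpha\ge1$ is a symmetric function
$d:\M\times\M\to[0,\infty)$ that vanishes exactly on the diagonal and satisfies
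$d(x,z)\le\alpha\bigl(d(x,y)+d(y,z)\bigr)$ for all $x,y,z$.
\end{definition}

\medskip\noindent\textbf{Randomness and generators.}
The runs $\A$ and $\OB$ use coins $U_t$ and $U'_t$, uniform on $(0,1]$, and the
generator has private randomness $W$. All of these are independent. Let $\G_t$
be the $\sigma$-algebra generated by $(W,U_{\le t},U'_{\le t})$. At step $t$
both runs receive the same $x_t\in\M\cup\{\bot\}$, where $\bot$ means that the
generator has halted for good. A \emph{two-sided} generator may choose any
$\G_{t-1}$-measurable $x_t$. It is \emph{one-sided} if $x_t$ depends only on
$(W,U_{<t})$, and \emph{deterministic} if it ignores $W$. Stopping times refer
to $(\G_t)$ and may be infinite. Values at time $\infty$ are monotone limits.

\medskip\noindent\textbf{Aspect ratios.}
Let $d_{\min}$ and $d_{\max}$ be the extreme nonzero distances between presented
points; both may be random. The aspect ratio is $d_{\max}/d_{\min}$. We let
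$\Lambda\ge1$ be a constant such that $\min\{f,d_{\max}\}/d_{\min}\le\Lambda$
almost surely.

\medskip\noindent\textbf{Normalization.}
In all proofs we replace $d$ by $\min\{1,d/f\}$, take $f=1$, and put
$d(x,\emptyset)=1$. Opening probabilities do not change. Costs are divided by
$f$, because a point is routed only at distance below $f$. The relaxed triangle
inequality survives, since a truncated term on its right side makes that side at
least $1$. After normalization, any two nonzero distances between presented
points are within a factor $\Lambda$ of each other.

\medskip\noindent\textbf{Opening probabilities and costs.}
Let $S^\A_t$ and $S^\OB_t$ be the center sets after step $t$; both start empty.
Put
\[
a_t=d(x_t,S^\A_{t-1}),\qquad b_t=d(x_t,S^\OB_{t-1}),\qquad
o_t=\mathbf 1\{U_t\le a_t\},\qquad o'_t=\mathbf 1\{U'_t\le b_t\},
\]
with $a_t=b_t=0$ if $x_t=\bot$. The run $\A$ opens $x_t$ when $o_t=1$, and
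\[
K^\A_t=\sum_{s\le t}o_s,\qquad
Q^\A_t=\sum_{s\le t}(1-o_s)\,a_s,\qquad
C^\A_t=K^\A_t+Q^\A_t .
\]
The replay is defined in the same way from $o'_t$ and $b_t$. Both runs open the
first point. Neither opens a location twice, so $K_t=|S_t|$.

\begin{remark}[Symmetry~\cite{CGMS26}]\label{rem:sym}
Swapping $U$ and $U'$ preserves their law and the filtration, and it swaps the
runs. A bound proved for all two-sided generators and all stopping times
therefore also holds with $\A$ and $\OB$ exchanged.
\end{remark}

\section{Costs, Counts, and a Comparison Lemma}\label{sec:prelims}

We need to compare two sums whose terms are ordered in conditional expectation.
The tail bound below is of a standard type~\cite{Fre75}, and we prove it with a
product supermartingale as in~\cite{WR24}.

\begin{fact}[Ville's inequality~\cite{Vil39}]\label{fact:ville}
A nonnegative supermartingale with $Z_0=1$ satisfies
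$\Pr[\sup_t Z_t\ge1/\delta]\le\delta$ for every $\delta>0$.
\end{fact}

\begin{lemma}[Comparison]\label{lem:compare}
Let $X_t,Y_t\in[0,1]$ be $\G_t$-measurable, with
$\E[X_t\mid\G_{t-1}]\le\E[Y_t\mid\G_{t-1}]$ for all $t\ge1$.
\begin{enumerate}
\item[(i)] For every stopping time $\tau$,
$\E\bigl[\sum_{t\le\tau}X_t\bigr]\le\E\bigl[\sum_{t\le\tau}Y_t\bigr]$.
\item[(ii)] For $\varepsilon\in(0,1]$ and $\delta\in(0,1)$, with probability at
least $1-\delta$,
\[
\sum_{s\le t}X_s\le(1+\varepsilon)\sum_{s\le t}Y_s
+\frac4\varepsilon\ln\frac1\delta\qquad\text{for all }t.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), multiply the hypothesis by the indicator of the event
$\{t\le\tau\}\in\G_{t-1}$, take expectations, and sum over $t$.

For (ii), let $\gamma=\varepsilon/3$ and
$Z_t=\prod_{s\le t}(1+\gamma X_s)(1-\gamma Y_s)$. The $s$-th factor is positive
and at most $1+\gamma(X_s-Y_s)$, so $Z$ is a supermartingale. By
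$\ln(1+u)\ge u/(1+u)$ and Fact~\ref{fact:ville}, with probability at least
$1-\delta$,
\[
\frac{\gamma}{1+\gamma}\sum_{s\le t}X_s-\frac{\gamma}{1-\gamma}\sum_{s\le t}Y_s
\;\le\;\ln Z_t\;\le\;\ln\frac1\delta\qquad\text{for all }t.
\]
Finally, $\frac{1+\gamma}{1-\gamma}\le1+\varepsilon$ and
$\frac{1+\gamma}{\gamma}\le\frac4\varepsilon$.
\end{proof}

\begin{corollary}[Routing versus openings]\label{cor:routing}
The following hold for either run.
\begin{enumerate}
\item[(i)] $\E[Q_\tau]\le\E[K_\tau]$ for every stopping time $\tau$.
\item[(ii)] For $\varepsilon,\delta$ as above, with probability at least
$1-\delta$, we have
$Q_t\le(1+\varepsilon)K_t+\frac4\varepsilon\ln\frac1\delta$ for all $t$.
\item[(iii)] If the stream is always nonempty and has diameter at most
$\frac12$, then for every fixed $T\ge1$,
\[
\tfrac12\bigl(\E[K_T]-1\bigr)\le\E[Q_T]\le\E[K_T]-1 .
\]
\end{enumerate}
\end{corollary}

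\begin{proof}
A step with opening probability $a$ adds $a$ to $K$ and $a(1-a)\le a$ to $Q$ in
conditional expectation. Lemma~\ref{lem:compare} gives (i) and (ii). In (iii),
the first step adds $1$ to $K$ and nothing to $Q$. Every later step has
$a\le\frac12$, so $a/2\le a(1-a)\le a$.
\end{proof}

\section{Robustness Guarantees}\label{sec:upper}

Fix a semi-metric space with parameter $\alpha$, a price $f$, and a two-sided
generator. Define $\mu\ge1$ and $\kappa$ by
\begin{equation}\label{eq:kappa}
2\alpha\mu\ln\mu=\ln\Lambda,\qquad\qquad\kappa=1+2\alpha\mu .
\end{equation}
Since $\mu^\mu\le\Lambda$, we have
$\kappa=O(\alpha\log\Lambda/\log\log\Lambda)$.

\subsection{The Contraction Lemma}

For $t\ge2$ with $x_t\ne\bot$, let $w_t$ be the center of $S^\OB_{t-1}$ nearest
to $x_t$ (the oldest one, in a tie). Thus $d(x_t,w_t)=b_t$. The
\emph{contraction} at step $t$ is
\[
\sigma_t=o_t\cdot\frac{d(w_t,S^\A_t)}{d(w_t,S^\A_{t-1})}\in[0,1],
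\qquad\text{where }0/0=1 .
\]
At all other steps put $\sigma_t=0$. Let
$M_t=\sum_{s\le t}\sigma_s/(2\alpha)$.

\begin{lemma}[Contraction lemma]\label{lem:contract}
Let $c=2\alpha\mu/(1+\ln\mu)$, so that $0<c<\kappa$. Almost surely, for every
$t$,
\begin{enumerate}
\item[(i)] $\E[\sigma_t\mid\G_{t-1}]\le2\alpha\,b_t$;
\item[(ii)] $K^\A_t\le c\,M_t+(\kappa-c)\,K^\OB_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $w_t$ is defined. Let $r=d(w_t,S^\A_{t-1})$. If $r=0$,
then $\A$ holds $w_t$, and the expectation is $a_t\le b_t$. Otherwise, the
triangle inequality through $w_t$ gives
$a_t\le\alpha(b_t+r)\le2\alpha\max\{b_t,r\}$. An opening changes $r$ to
$\min\{b_t,r\}$, so
\[
\E[\sigma_t\mid\G_{t-1}]=a_t\,\frac{\min\{b_t,r\}}{r}
\le2\alpha\,\frac{\max\{b_t,r\}\min\{b_t,r\}}{r}=2\alpha\,b_t .
\]

(ii) Let $I=\{s\le t:\sigma_s>0\}$. If $\A$ opens $x_s$ and $\sigma_s=0$, then
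$s=1$ or $x_s=w_s$, and in both cases $x_s$ is a replay center. No location is
opened twice, so $K^\A_t\le K^\OB_t+|I|$.

Fix $w\in S^\OB_t$. The sequence $d(w,S^\A_1),\dots,d(w,S^\A_t)$ is
nonincreasing, and its nonzero terms are within a factor $\Lambda$ of each
other. Hence its nonzero consecutive ratios are each at most $1$, and their
product telescopes to at least $1/\Lambda$. These ratios include every
$\sigma_s$ with $s\in I$ and $w_s=w$. Multiplying over all $w$ gives
\[
\prod_{s\in I}\sigma_s\ge\Lambda^{-K^\OB_t}.
\]
The inequality $\ln u\le u-1$ at $u=\mu\sigma_s$ reads
$1+\ln\mu\le\mu\sigma_s+\ln(1/\sigma_s)$. Summing over $s\in I$ and
using~\eqref{eq:kappa},
\[
(1+\ln\mu)\,|I|\;\le\;2\alpha\mu\,M_t+K^\OB_t\ln\Lambda
\;=\;2\alpha\mu\,\bigl(M_t+K^\OB_t\ln\mu\bigr).
\]
So $K^\A_t\le cM_t+(1+c\ln\mu)K^\OB_t$, and $1+c\ln\mu=\kappa-c$.
\end{proof}

\subsection{Inflation and Deflation Upper Bounds}

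\begin{theorem}[Robustness in expectation]\label{thm:upper}
For every stopping time $\tau$,
\[
\E[K^\A_\tau]\le\kappa\,\E[K^\OB_\tau]
\qquad\text{and}\qquad
\E[C^\A_\tau]\le2\kappa\,\E[C^\OB_\tau].
\]
Both bounds also hold with $\A$ and $\OB$ exchanged.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:contract}(i), the pair $X_t=\sigma_t/(2\alpha)$, $Y_t=o'_t$
satisfies the hypothesis of Lemma~\ref{lem:compare}. Hence
$\E[M_\tau]\le\E[K^\OB_\tau]$, and Lemma~\ref{lem:contract}(ii) gives the first
bound. The second follows because $\E[C^\A_\tau]\le2\,\E[K^\A_\tau]$ by
Corollary~\ref{cor:routing}(i), and $K^\OB_\tau\le C^\OB_\tau$.
Remark~\ref{rem:sym} gives the exchanged bounds.
\end{proof}

\subsection{High-probability Robustness}

\begin{theorem}[Robustness at all times]\label{thm:whp}
Let $\varepsilon\in(0,1]$ and $\delta\in(0,1)$. Each of the following holds with
probability at least $1-\delta$:
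\begin{align}
K^\A_t&\le(1+\varepsilon)\,\kappa\,K^\OB_t
+\frac{4\kappa}{\varepsilon}\ln\frac1\delta
&&\text{for all }t,\label{eq:whpK}\\
C^\A_t&\le2(1+\varepsilon)\,\kappa\,C^\OB_t
+\frac{24\kappa}{\varepsilon}\,f\ln\frac2\delta
&&\text{for all }t.\label{eq:whpC}
\end{align}
The same is true with $\A$ and $\OB$ exchanged.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:compare}(ii) to the same pair. On the resulting event,
both $M_t$ and $K^\OB_t$ are at most
$(1+\varepsilon)K^\OB_t+\frac4\varepsilon\ln\frac1\delta$, so
Lemma~\ref{lem:contract}(ii) gives~\eqref{eq:whpK}.

Next apply~\eqref{eq:whpK} and Corollary~\ref{cor:routing}(ii), each with
parameters $\varepsilon/2$ and $\delta/2$. With
$\ell=\frac8\varepsilon\ln\frac2\delta$, we get
\[
C^\A_t\le\bigl(2+\tfrac\varepsilon2\bigr)K^\A_t+\ell
\le\bigl(2+\tfrac\varepsilon2\bigr)\bigl(1+\tfrac\varepsilon2\bigr)\kappa K^\OB_t
+\bigl(\tfrac52\kappa+1\bigr)\ell
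\le2(1+\varepsilon)\kappa\,C^\OB_t+3\kappa\ell ,
\]
where the last step uses $\kappa\ge3$. This is~\eqref{eq:whpC}.
Remark~\ref{rem:sym} gives the exchanged bounds.
\end{proof}

Theorem~\ref{thm:introupper} follows with $\rho=96\kappa$. Take $\varepsilon=1$,
give each of the four events failure probability $\delta/4$, and use
$\ln(8/\delta)\le4\ln(1/\delta)$ for $\delta\le\frac12$.

\begin{remark}[The leading factor]
The bounds in~\cite[Section~4]{CGMS26} are stated with
$\kappa_\Lambda=\inf_{\nu>1}\bigl(\alpha(1+\nu)+\log_\nu\Lambda+2\bigr)$ in
place of $\kappa$; their threshold is $\theta=\alpha(1+\nu)$. For every
$\nu>1$,
\[
2\mu\ln(\nu/\mu)\le2(\nu-\mu)\le2(\nu-1)\le(1+\nu)\ln\nu .
\]
Multiplying by $\alpha/\ln\nu$ gives
$2\alpha\mu-\log_\nu\Lambda\le\alpha(1+\nu)$. Thus $\kappa\le\kappa_\Lambda-1$,
and Theorems~\ref{thm:upper} and~\ref{thm:whp} imply those bounds with their
stated constants.
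\end{remark}

\section{The Inflation Attack}\label{sec:inflate}

\begin{theorem}[Inflation attack]\label{thm:inflate}
For every integer $R\ge4$ there are $R+2$ points on the real line with aspect
ratio $R^R$, a deterministic one-sided generator on these points, and a fixed
horizon $T$ such that
\[
\E[K^\A_T]\ge1+\frac R4,\qquad\E[K^\OB_T]\le19,\qquad
\E[Q^\A_T]\ge\frac{Rf}8,\qquad\E[Q^\OB_T]\le18f .
\]
\end{theorem}

Since $C=fK+Q$, all three quantities are inflated by a factor $\Omega(R)$. Given
$\Delta\ge4^4$, the largest $R$ with $R^R\le\Delta$ is
$\Theta(\log\Delta/\log\log\Delta)$. This gives the first half of
Theorem~\ref{thm:introlower}.

\subsection{The Inflation Generator}\label{sec:ladder}

\noindent\textbf{Layout.}
The \emph{ladder} consists of the \emph{target} $0$ and the \emph{rungs}
\[
y_j=\tfrac12R^{-j},\qquad j=0,1,\dots,R .
\]
Its diameter is $\frac12$ and its smallest distance is $y_R$, so its aspect
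ratio is $R^R$. For $1\le j\le R$, let
\[
P_j=\{0,y_j\}\qquad\text{and}\qquad n_j=1/y_{j-1}=2R^{j-1}.
\]
A \emph{$j$-block} is a sequence of $n_j$ copies of one point of $P_j$. A run
opens at most one center during a block.

\begin{claim}[Block estimate]\label{clm:block}
Suppose that a run enters a $j$-block with center set
$S\subseteq\{0,y_0,\dots,y_j\}$. Given the history, the probability that it
opens the point of the block is
\begin{enumerate}
\item[(i)] at most $1/R$, if $S\cap P_j\ne\emptyset$;
\item[(ii)] at least $1/2$, if $S\cap P_j=\emptyset$;
\item[(iii)] at most $3/4$, if $y_{j-1}\in S$.
\end{enumerate}
\end{claim}

\begin{proof}
The probability is $p=1-(1-r)^{n_j}$, where $r$ is the distance from the point
to $S$. In (i), $r\le y_j$, so $p\le n_jy_j=1/R$. In (ii),
$r\ge y_{j-1}-y_j\ge3/(4n_j)$, so $p\ge1-e^{-3/4}>1/2$. In (iii), $r\le1/n_j$,
and $(1-1/n)^n\ge1/4$ for all $n\ge2$.
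\end{proof}

\noindent\textbf{The generator.}
Present $y_0$. Then, in rounds $j=1,\dots,R$:
\begin{enumerate}
\item Present $n_j$ copies of $y_j$.
\item If $\A$ now holds a point of $P_j$, present $n_j$ copies of $0$. We call
this block the \emph{probe}.
\end{enumerate}
This generator is deterministic and one-sided, and it halts within
$T=1+2\sum_jn_j$ steps. Claim~\ref{clm:block} applies to both runs in every
block.

\subsection{Analysis}

\begin{proof}[Proof of Theorem~\ref{thm:inflate}]
Below, (i)--(iii) refer to Claim~\ref{clm:block}.

\emph{Adaptive count.}
The target is presented only in probes. By (i), each probe makes $\A$ open it
with probability at most $1/R$. So $\A$ starts round $j$ without the target with
probability at least $1-(j-1)/R$. In that case it opens the new rung $y_j$ with
probability at least $\frac12$, by (ii). Counting $y_0$ as well,
\[
\E[K^\A_T]\ge1+\frac12\sum_{j=1}^R\Bigl(1-\frac{j-1}R\Bigr)\ge1+\frac R4 .
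\]

\emph{Replay count.}
Call round $j$ \emph{exposed} if the replay starts it holding $y_{j-1}$ but not
$0$. Condition on the history at the start of an exposed round. After the first
block, $\A$ holds a point of $P_j$ with probability at least $\frac12$: either
it held $0$ already, or (ii) applies. The replay misses $y_j$ with probability
at least $\frac14$, by (iii). These two events are independent, because the
block is fixed and the runs use separate coins. If both occur, the probe is
presented while the replay holds no point of $P_j$. The replay then opens $0$
with probability at least $\frac12$, by (ii). Hence
\[
\Pr[\text{the replay opens $0$ in round $j$}]
\ge\tfrac1{16}\Pr[\text{round $j$ is exposed}].
\]
The events on the left are disjoint, so the expected number of exposed rounds is
at most $16$.

Consider the rungs that the replay opens while it lacks $0$, including $y_0$. If
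$y_j$ is one of them and is not the last, then round $j+1$ is exposed. So there
are at most $17$ such rungs in expectation. By (i), the expected number of rungs
that it opens while holding $0$ is at most $R\cdot\frac1R=1$. Adding the target
itself gives $\E[K^\OB_T]\le19$.

\emph{Routing.}
Both routing bounds follow from Corollary~\ref{cor:routing}(iii).
\end{proof}

\section{The Deflation Attack}\label{sec:deflate}

\begin{theorem}[Deflation attack]\label{thm:deflate}
For every integer $R\ge4$ there are a deterministic one-sided generator on the
ladder of Section~\ref{sec:ladder} and a fixed horizon $T$ such that
\[
\E[K^\A_T]\le2,\qquad\E[K^\OB_T]\ge1+\frac R8,\qquad
\E[Q^\A_T]\le f,\qquad\E[Q^\OB_T]\ge\frac{Rf}{16}.
\]
\end{theorem}

So $K$, $Q$ and $C$ are all deflated by a factor of at least $R/16$ at aspect
ratio at most $R^R$. This gives the second half of
Theorem~\ref{thm:introlower}.

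\medskip\noindent\textbf{The generator} (following~\cite[Section~6]{CGMS26}).
Present $y_0$, and then present $0$ once. If $\A$ does not open $0$, halt.
Otherwise present $n_j$ copies of $y_j$ for $j=1,\dots,R$ in turn. Let
$T=2+\sum_jn_j$.

\begin{proof}[Proof of Theorem~\ref{thm:deflate}]
The two runs open $0$ independently, each with probability $\frac12$. If $\A$
opens it, then $\A$ opens each later rung with probability at most $1/R$, by
Claim~\ref{clm:block}(i). So
$\E[K^\A_T]\le1+\frac12\bigl(1+R\cdot\frac1R\bigr)=2$.

With probability $\frac14$, the run $\A$ opens $0$ and the replay does not. The
replay then opens each of $y_1,\dots,y_R$ with probability at least $\frac12$,
by Claim~\ref{clm:block}(ii). So $\E[K^\OB_T]\ge1+R/8$. The routing bounds again
follow from Corollary~\ref{cor:routing}(iii).
\end{proof}

\section{Discussion and Open Problems}\label{sec:discussion}

\paragraph{Why certification can be skipped.}
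The posterior-pricing lemma of~\cite[Section~5]{CGMS26} shows that a strong
inflation attack must make many of its adaptive openings at steps where the
replay very likely has a nearby center. Our generator is consistent with this.
The replay opens a rung with probability at least $\frac12$ in each round that
it starts without the target, so there are only $O(1)$ such rounds in
expectation. The required confidence builds up during the descent, and does not
have to be in place at the start.

\paragraph{Scope.}
We have not revisited the further results of~\cite{CGMS26}: the variants of the
inflation attack, the larger gaps for routing cost alone, and the applications
to competitive analysis and $k$-clustering. Those applications can use
Theorems~\ref{thm:upper} and~\ref{thm:whp} in place of the original robustness
bounds.

\paragraph{The leading constant.}
For fixed $\alpha$, equation~\eqref{eq:kappa} gives
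$\kappa=(1+o(1))\ln\Lambda/\ln\ln\Lambda$. Our analysis of the attacks matches
this only up to a constant factor.

\begin{openprob}
What are the optimal leading constants for inflation and deflation of the center
count by one-sided generators, and are they equal?
\end{openprob}

\paragraph*{AI Disclosure.}
This paper was written by Claude, an AI system.

\end{document}
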